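# Randomly Charged Polymers: Instability Below the Rayleigh Charge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a lattice polymer whose $N$ monomers carry quenched random charges $\pm q_0$ and interact through the unscreened Coulomb potential. Enumeration, simulation and an analogy to charged drops have indicated that such a polyampholyte stays compact until its excess charge reaches $Q_c\approx q_0\sqrt N$. We prove that this threshold does not survive the limit of long chains. At every temperature, including zero, and for all but a vanishing fraction of lengths $N$, the probability that the span is of order $N^{1/3}$ tends to zero. This remains true for excess charges that are an arbitrarily small multiple of $Q_c$. The proof covers free chains with any finite excluded volume, and strictly self-avoiding chains whose ends are their lowest and highest monomers. For the former it also excludes necklaces of macroscopic globules with charges of order $Q_c$.

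## I. INTRODUCTION

Many macromolecules, from unfolded proteins to synthetic gels, carry charges of both signs in an irregular order along the backbone. The order is fixed when the molecule is made, so the charges can screen one another only as far as the chain is able to fold. Predicting the shape taken by one particular sequence is very hard. Statistical physics asks instead what is true of most sequences. The simplest setting for this question is the random *polyampholyte* (PA), a flexible chain of $N$ monomers with independent charges $\pm q_0$ [1].

A typical PA has an excess charge $Q$ of order $q_0\sqrt N$. This is also the order of the Rayleigh charge, at which a liquid drop of $N$ particles becomes unstable. Kantor and Kardar [2] enumerated all sequences and self-avoiding conformations for $N\le13$. They concluded that at low temperature the chain is compact for $Q<Q_c\approx q_0\sqrt N$ and extended beyond it. A finite fraction of long random sequences would then be compact. We prove, for two lattice models with unit bonds and the same Coulomb energy, that this fraction tends to zero along almost all chain lengths.

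Section II reviews earlier work and explains what the drop analogy overlooks. The models and the precise results are given in Section III. In Section IV we show that the condensation free energy exists, and that a small, tightly folded bead can nearly attain it. Section V shows that a charged globule gains more than the condensation free energy when such a bead is tethered to it. In Section VI we deduce that charged globules must be rare. Section VII states what remains open.

## II. PREVIOUS RESULTS AND THE DROP ANALOGY

The present understanding of PAs in three dimensions rests on the following findings.

(a) A Debye–Hückel argument predicts that neutral PAs collapse [3]. Simulations [4] and enumeration [2] find a rapid expansion near $Q_c$. They are interpreted through the energy of a charged drop of radius $R$,

$$E=-\epsilon_cN+4\pi\gamma R^2+O(Q^2/R), \tag{1}$$

whose last two terms balance at $Q\sim\sqrt N$. The elongated globule of Ref. [5] has the same threshold.

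(b) Beyond the threshold the chain is thought to form a necklace of globules, each charged nearly to its Rayleigh limit [4,6]. Later numerical work has been interpreted within this picture [7,8], and gives a mean size proportional to $N^{1/2}$ [8].

(c) The work closest to ours concerns the role of charge fluctuations. Kantor and Kardar suggested that unusually charged segments prefer the strings of the necklace. They also argued that *annealed* charges escape into fingers well below $Q_c$ [2,4]. Ertaş and Kantor [9], and Wolfling and Kantor [10], postulated ground states with neutral globules and charged tails or strings, without showing that these minimize the energy.

(d) Mathematical work has mainly treated random charges with on-site interactions [11], or uniformly charged chains [12]. We know of no published proof concerning the threshold in (a).

The idea behind our proof is as follows. In a uniformly charged drop, a fragment of $n$ particles takes away a charge $Qn/N$. A segment of a random sequence carries the much larger charge $\pm\sqrt n$. Folded into a bead and moved a distance of order $R$, it gains an energy of order $Q\sqrt n/R$. Its tether costs an energy of order $R$, and condensing it separately costs only $o(n)$. For $Q=\epsilon R^{3/2}$ the gain wins once $n$ is a large multiple of $R/\epsilon^2$, however small $\epsilon$ may be.

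This estimate is not a proof, because nothing is known about the cost of removing a segment from a dense, possibly glassy, globule. We shall therefore only *add* monomers, and compare chains of different lengths as in the cavity method for spin glasses [13].

## III. THE LATTICE MODELS

We set $q_0$, $k_B$ and the lattice constant to one. The charges $q_i=\pm1$ are independent, with mean $b\in[0,1]$. The unrestricted ensemble of Ref. [2] is $b=0$. A conformation is a nearest-neighbor walk $\mathbf r_1,\dots,\mathbf r_N$ on the cubic lattice, taken up to translation, with energy

$$U=\sum_{i<j}\left[q_iq_jV(\mathbf r_i-\mathbf r_j)+v\,\delta_{\mathbf r_i,\mathbf r_j}\right]. \tag{2}$$

Here $V(\mathbf y)=1/|\mathbf y|$ for $\mathbf y\ne0$, and $V(0)=2$. A pair of monomers on the same site is called an *overlap*. A *bridge* is a walk with no monomer below its first or above its last [14]. We consider two models.

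- In the *soft chain*, $0<v<\infty$ and all walks are allowed. This is a lattice form of the Hamiltonian on which the phase diagram of Ref. [2] is based.
- In the *hard chain*, $v=\infty$, so that $U$ is exactly the energy enumerated in Ref. [2]. We require the self-avoiding walk to be a bridge.

Fix a temperature $T\ge0$, and let $F_N$ be the quench-averaged free energy. "Prob" refers to drawing a sequence, and then a conformation from its Boltzmann distribution. At $T=0$ this distribution is uniform over the ground states. Following Ref. [2], we call a chain compact if its extent is of order $N^{1/3}$ in every direction. The extent is measured by the span $D=\max_{i,j}|\mathbf r_i-\mathbf r_j|$.

Fix $K\ge1$ and $\epsilon>0$. For a large integer $M$, put $R=KM^{1/3}$, and let $[\,\cdot\,]_M$ denote the average over the lengths $M\le N<2M$. Let $Q_j$ be the net charge within distance $R$ of monomer $j$. We say that $j$ lies in an *isolated charged globule*, and denote this event by $\mathcal A_j$, if two conditions hold:

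- $|Q_j|\ge\epsilon R^{3/2}$;
- at most $R^{4/3}$ monomers lie at distances in $(R,10R]$ from monomer $j$.

We shall prove the following, for all $T$, $K$ and $\epsilon$.

**(i)** For both chains at $b=0$, the limit $f=\lim_{N\to\infty}F_N/N$ exists and is finite.

**(ii)** For both chains, compact conformations have vanishing probability, uniformly in the bias:

$$\lim_{M\to\infty}\ \sup_{0\le b\le1}\ \big[\,\mathrm{Prob}(D\le KM^{1/3})\,\big]_M=0 . \tag{3}$$

**(iii)** For the soft chain at $b=0$, a vanishing fraction of the monomers lie in isolated charged globules:

$$\lim_{M\to\infty}\Big[\frac1N\sum_{j=1}^N\mathrm{Prob}(\mathcal A_j)\Big]_M=0 . \tag{4}$$

To treat the two chains together, let $p_N$ be the quantity in brackets in Eq. (4) for the soft chain. For the hard chain let $p_N=\mathrm{Prob}(D\le R,\ |Q|\ge\epsilon R^{3/2})$. In either case

$$\mathrm{Prob}(D\le R)\le p_N+\mathrm{Prob}(|Q|<\epsilon R^{3/2}). \tag{5}$$

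Below, $C$ and $c$ denote positive constants that depend at most on $T$, $v$ and $K$.

Three elementary facts will be used repeatedly. The first is stability. The function $V$ is the Coulomb interaction between unit charges spread over spheres of radius $1/2$, so it is positive semidefinite [15]. Let $\rho(\mathbf y)$ be the charge and $\sigma(\mathbf y)$ the number of monomers at a site, and write $\|\rho\|^2=\sum_{\mathbf y,\mathbf y'}\rho(\mathbf y)\rho(\mathbf y')V(\mathbf y-\mathbf y')$. Then

$$U=\tfrac12\|\rho\|^2-N+\tfrac v2\Big(\sum\sigma^2-N\Big),$$

where the last term is absent for the hard chain. The entropy is at most $N\ln6$, and a vertical rod has mean energy at most $b^2N\ln N$. Hence

$$-CN\le F_N\le b^2N\ln N,\qquad \overline{\Big\langle\|\rho\|^2+\sum\sigma^2\Big\rangle}\le CN(1+b^2\ln N), \tag{6}$$

where the overline and the angular brackets denote quenched and thermal averages.

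The second fact is the variational principle. Any *trial state*, meaning a distribution of conformations that may depend on the sequence, has mean energy minus $T$ times entropy at least equal to the free energy.

The third is a cancellation rule of the kind used by Griffiths [16]. Suppose that the charges of some group of monomers are unbiased, and that the trial state is unchanged when they are all reversed. Then the Coulomb interaction of the group with all other monomers averages to zero. This applies to a block drawn from its own equilibrium state, since $U$ is even in the charges. It also applies to each monomer of a connecting string whose path is chosen without reference to its charges.

## IV. THE CONDENSATION FREE ENERGY

In this Section $b=0$. Let $F^B_N$ be the averaged free energy of bridges, at the given $v\le\infty$. Start one equilibrated bridge a single step above the end of another. The two cannot overlap, and their interaction averages to zero, so

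$$F^B_{N+N'}\le F^B_N+F^B_{N'}.$$

By Fekete's lemma and stability, $F^B_N/N$ converges to its infimum $f$, which is finite. This proves (i) for the hard chain.

For the soft chain $F_N\le F^B_N$, and we need a converse. Two sites whose lattice distance is at most $\ell$, and has the parity of $\ell$, can be joined by a *string* of exactly $\ell$ steps. The string goes out and back along one axis, and then reaches its target in three straight segments. It thus has five segments, and visits no site more than three times.

Take a large $k$ and put $s=\lceil k^{2/3}\rceil$. Draw $J$ independent equilibrated soft chains of $k$ monomers. Reflect each block vertically if its last monomer is below its first, which loses an entropy of at most $\ln2$. Displace the start of each block from the end of the previous one by an independent random vector, whose components are independent and uniform among the even integers in $(2s,4s]$. Join the blocks by strings of $12s$ steps.

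All Coulomb terms between different pieces (blocks or strings) average to zero. The new overlaps are of three kinds.

(a) Two pieces with a whole string between them have a relative position that is spread uniformly over $s^3$ sites. They overlap at most $k^2/s^3$ times on average. Each piece stays within distance $k$ of its start, and successive blocks start at least $2s$ higher, so a piece can meet only $O(k/s)$ others.

(b) A string overlaps an adjacent block at most $C\sqrt{sk}$ times on average, by the Cauchy–Schwarz inequality and Eq. (6).

(c) A string overlaps itself and the next string at most $Cs$ times.

The total cost per block is at most $Ck^{5/6}$. Vertical strings of $k$ steps at the two ends turn the whole chain into a bridge, at a cost bounded independently of $J$. Letting $J\to\infty$ gives $f\,(k+12s-1)\le F_k+Ck^{5/6}$. Therefore

$$fN-CN^{5/6}\le F_N\le F^B_N,$$

which completes the proof of (i).

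We next fold a chain into a small region while retaining nearly all of its condensation free energy. Choose an integer $k\ge1$ and a number $\mu\ge1$ with $300\mu k\le R$.

A *row* is a vertical stack of $\lfloor R/8k\rfloor$ independent equilibrated bridges of $k$ monomers. Each bridge is reflected in the two horizontal directions so that both horizontal components of its end-to-end vector point back toward the axis of the row. The row then stays within $2k$ of its axis in each horizontal coordinate. The reflections lose an entropy of at most $\ln4$ per bridge.

The *bead* consists of $\lceil16\mu\rceil$ rows. After each row we take one more vertical step, and then a link of $6k$ steps in the horizontal direction $\mathbf e_1$. A further vertical step starts the next row. This step, and the row, are directed upward if the link is below the first monomer of the bead, and downward otherwise. The bead also begins and ends with a link.

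Successive axes are at least $5k$ apart, and each link passes above or below the two rows that it joins. There are therefore no overlaps except inside individual bridges. The bead has the following properties.

(a) It has $n$ monomers, with $\mu R\le n\le3\mu R$. Its trial state is unchanged when all its charges are reversed.

(b) Every coordinate stays within $R/2$ of that of the first monomer. The first and last monomers are extremal in the direction $\mathbf e_1$.

(c) A line parallel to a lattice axis contains at most $R$ of its monomers. Indeed, a vertical line meets at most one row, and a horizontal plane meets at most one bridge of each row.

(d) By the cancellation rule, its averaged trial free energy is at most

$$(f+\eta_k)\,n+CR,\qquad \eta_k=\frac{F^B_k+T\ln4}{k}-f. \tag{7}$$

Here $\eta_k\ge0$, and $\eta_k\to0$ as $k\to\infty$.

## V. TETHERING A BEAD TO A CHARGED GLOBULE

We continue with $b=0$, and build a trial state for $N+m$ monomers. It consists of an *old chain* of $N$ monomers in equilibrium, an independent bead, and connecting strings. The indices that belong to each part are fixed in advance. The old chain therefore has a random sequence of length $N$, independent of the added charges.

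The conformations of the old chain and of the bead can be read off from the new conformation, so its entropy is at least the sum of theirs. String monomers contribute no Coulomb energy on average. It remains to estimate the interaction of the bead with the old chain, and the number of new overlaps.

Put the origin at monomer $j$ of the old chain. Let the monomers of the bead be at $\mathbf y+\mathbf u_i$, with $\mathbf u_1=0$ and $|\mathbf u_i|<R$. We use two smooth radial distributions for $\mathbf y$ on the sublattice $2\mathbb Z^3$. The near distribution $P_1$ is supported in $4R<|\mathbf y|<5R$, and the far one $P_2$ in $7R<|\mathbf y|<8R$.

Let $\Phi_\alpha(\mathbf z)=\sum_{\mathbf y}P_\alpha(\mathbf y)V(\mathbf z-\mathbf y)$ and $h=\Phi_1-\Phi_2$. The Appendix shows that, for some constant $\kappa>0$,

$$h(\mathbf z)=\begin{cases}\kappa/R+O(R^{-5}),&|\mathbf z|\le2R,\\ O(R^{-5}),&|\mathbf z|\ge9R.\end{cases} \tag{8}$$

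It also shows that $|h|\le C/R$ everywhere, and that $h$ changes by at most $C/R^2$ between neighboring sites.

Suppose that $\mathcal A_j$ occurs, and let $S$ be the total charge of the bead. We draw $\mathbf y$ from $P_1$ if $SQ_j<0$, from $P_2$ if $SQ_j>0$, and toss a fair coin between them if $S=0$. Averaged over $\mathbf y$, the interaction between the bead and the old chain is

$$\frac12\sum_{i,\mathbf z}q_i\,\rho(\mathbf z)\,(\Phi_1+\Phi_2)(\mathbf z-\mathbf u_i)\;-\;\frac12\,\mathrm{sgn}(SQ_j)\sum_{i,\mathbf z}q_i\,\rho(\mathbf z)\,h(\mathbf z-\mathbf u_i), \tag{9}$$

where $i$ runs over the bead and $\rho$ belongs to the old chain. The first term is odd in the charges of the bead and averages to zero.

In the second term, Eq. (8) shows that the sites with $|\mathbf z|\le R$ and $|\mathbf z|>10R$ together contribute

$$-\frac{\kappa\,|S|\,|Q_j|}{2R}+O(nNR^{-5}).$$

The second and fourth moments of $S$ give $\overline{|S|}\ge\sqrt{n/3}$. The mean of the leading term is thus at most $-c\,\epsilon\mu^{1/2}R$, while the error is $O(\mu/R)$.

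At most $R^{4/3}$ old monomers lie in between. Let $g(\mathbf u)$ be their contribution to $\sum_{\mathbf z}\rho(\mathbf z)h(\mathbf z-\mathbf u)$. Then $|g|\le CR^{1/3}$, and $g$ changes by at most $CR^{-2/3}$ along each bond of the bead. Summation by parts gives

$$\Big|\sum_iq_i\,g(\mathbf u_i)\Big|\le C\big(R^{1/3}+nR^{-2/3}\big)\max_{i\le n}|q_1+\dots+q_i| .$$

By Doob's inequality the maximum has mean at most $2\sqrt n$. Altogether, for every old conformation and sequence satisfying $\mathcal A_j$, the mean interaction is at most

$$-c\,\epsilon\mu^{1/2}R+C\mu^{3/2}R^{5/6}. \tag{10}$$

In all other cases we shall place the bead without reference to its charges, and the mean interaction is then zero.

*The soft chain.* Let $L=\lceil\mu^{1/4}R\rceil$. If $\mathcal A_j$ fails, draw $\mathbf y$ from the uniform distribution $P_0$ on $\{2,4,\dots,2L\}^3$. In all cases a string of $16L$ steps leads from $\mathbf r_j$ to the bead. A second string, of $16L$ or $16L+1$ steps, leads from the end of the bead back to $\mathbf r_j$. Its length is chosen so that the closed loop has an even number $m=n+O(L)$ of steps.

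We insert this loop after monomer $j$, leaving all the old monomers in place. Each $j=1,\dots,N$ gives an upper bound on $F_{N+m}$, and we average these bounds over $j$. The new overlaps are bounded as follows.

(a) The strings overlap themselves and each other at most $CL$ times. They overlap the bead at most $10R$ times, since they consist of ten straight segments.

(b) For any fixed displacement $\mathbf t$, the old chain satisfies

$$\sum_j\sigma(\mathbf r_j+\mathbf t)=\sum_{\mathbf z}\sigma(\mathbf z)\sigma(\mathbf z+\mathbf t)\le\sum\sigma^2 .$$

If $\mathbf y$ is drawn from any one of $P_0$, $P_1$, $P_2$, regardless of $j$ and of the old chain, Eq. (6) therefore bounds the mean number of overlaps between the strings and the old chain by $CL$. The actual number is at most the sum of these three bounds.

(c) If $\mathcal A_j$ fails, the bead overlaps the old chain at most $nN/L^3\le6\mu^{1/4}R$ times on average. If $\mathcal A_j$ occurs, the bead lies in the sparsely occupied shell. Since $P_1,P_2\le C/R^3$, the mean number is then at most $CnR^{4/3}/R^3\le CR$.

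The overlaps thus cost at most $C\mu^{1/4}R$ in total.

*The hard chain.* Here the sequence is divided into a first string, the old chain, a second string, the bead, and a third string. Each string has $\ell$ steps, where $\ell$ is a sufficiently large, fixed, even multiple of $\lceil R\rceil$. Hence $m=n+O(R)$.

If $D>R$ or $|Q|<\epsilon R^{3/2}$, we turn the bead so that $\mathbf e_1$ is vertical, make all three strings vertical, and stack the five parts. The result is a self-avoiding bridge.

Otherwise $\mathcal A_N$ occurs, and we choose $\mathbf y$ as above with the origin at $\mathbf r_N$. The old chain and the bead then lie in two boxes more than $R$ apart, both within distance $9R$ of the origin. The two ends of each part lie on opposite faces of its box.

Inside the cube of half-width $\lceil10R\rceil$, and outside the two boxes, lay three disjoint paths:

- one from $\mathbf r_1$ to the floor of the cube;
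- one from $\mathbf r_N$ to the start of the bead, running along one bond of a side wall on the way;
- one from the end of the bead to the ceiling.

Each needs only a bounded number of straight segments, since it can be diverted around the boxes and the earlier paths. Extend the first and third paths vertically out of the cube until they have $\ell$ steps. The second has even length because $\mathbf y\in2\mathbb Z^3$. We bring it to $\ell$ steps by pulling the bond on the wall outward into a hairpin. The result is again a self-avoiding bridge, so there are no overlaps to pay for.

For both chains, Eqs. (7) and (10), together with $m-n\le C\mu^{1/4}R$, now give our central inequality:

$$F_{N+m}-F_N\le fm-c\,\epsilon\mu^{1/2}R\,p_N+CR\left(\mu^{1/4}+\mu\,\eta_k+\mu^{3/2}R^{-1/6}\right). \tag{11}$$

It holds for all $M\le N<2M$, and the number $m\le C\mu R$ does not depend on $N$.

## VI. CHARGES AND SPANS IN EQUILIBRIUM

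Equation (11) says that whenever charged globules are likely, new monomers lower the free energy by more than $|f|$ each. By (i) this cannot happen often. Let

$$\Delta_M=\max_{M\le N\le3M}|F_N/N-f|,$$

which tends to zero. For large $M$ we have $m\le M$, and

$$\sum_{N=M}^{2M-1}(F_{N+m}-F_N)=\sum_{i=0}^{m-1}(F_{2M+i}-F_{M+i})\ge mM(f-5\Delta_M).$$

Summing Eq. (11) over $N$, and dividing by $\mu^{1/2}RM$, yields

$$\epsilon\,[p_N]_M\le C\left(\mu^{-1/4}+\mu^{1/2}(\eta_k+\Delta_M)+\mu R^{-1/6}\right). \tag{12}$$

Now let $M\to\infty$, then $k\to\infty$, and finally $\mu\to\infty$. We obtain $[p_N]_M\to0$, which proves (iii).

The last term of Eq. (5) is at most $C\epsilon+o(1)$ by the central limit theorem. Since $\epsilon$ is arbitrary, Eq. (3) follows for $b=0$.

To include the bias, fix a large number $B$ and distinguish three ranges.

(a) Suppose that $b\le BM^{-1/2}$. The likelihood ratio between the biased and unbiased ensembles has second moment $(1+b^2)^N\le e^{2B^2}$. By the Cauchy–Schwarz inequality, the average in Eq. (3) is at most $e^{B^2}$ times the square root of its value at $b=0$. It therefore tends to zero.

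(b) Suppose that $BM^{-1/2}<b\le M^{-1/4}$. The bounds in Eq. (6) are then $O(N)$, and Section V used no other property of the distribution of the old charges.

Generate each added charge from an auxiliary unbiased charge $q_i^0$ by resetting it to $+1$ with probability $b$. Build the trial state from the $q^0_i$, with $k=\mu=1$. Averaging over the auxiliary charges at fixed real charges can only increase the entropy.

Given $q_i^0$, resetting changes the mean charge by an amount between $0$ and $2b$. Since $V\ge0$, it raises the mean interaction with the old chain by at most $2b\|\rho\|\,\|\sigma'\|$, where $\sigma'$ counts the added monomers. Their number per site is bounded, so $\|\sigma'\|^2\le Cm^{5/3}$. Their mutual energy changes by at most $Cbm^2$ on average. With $m\le CR$ and Eq. (6), we find

$$F_{N+m}-F_N\le CR+CbR^{7/3}-c\,\epsilon R\,p_N .$$

Sum over $N$ using only $|F_N|\le CN$, and choose $\epsilon R^{3/2}=bM/2$. This gives

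$$[p_N]_M\le C\left(B^{-1}+M^{-1/18}\right).$$

By Chebyshev's inequality, the last term of Eq. (5) is at most $C/B^2$.

(c) Suppose that $b>M^{-1/4}$. Then $Q\ge bM/2$ with probability tending to one. If also $D\le R$, the interaction of $\rho$ with the distribution $P_1$, centered on any monomer, is at least $cQ/R$. Since $\|P_1\|^2\le C/R$, the Cauchy–Schwarz inequality gives $\|\rho\|^2\ge cb^2M^2/R$. By Eq. (6) and Markov's inequality, this has probability at most $C(M^{-1/6}+M^{-2/3}\ln M)$.

Letting $M\to\infty$ and then $B\to\infty$ proves (ii).

We can now compare with Section II. In the unrestricted ensemble, a diagonal argument turns Eq. (3) into a set of lengths of density one along which $D/N^{1/3}\to\infty$ in probability. Every window $\alpha_1\sqrt N<|Q|<\alpha_2\sqrt N$ contains a finite fraction of the sequences. The same conclusion therefore holds within each such window, even when $\alpha_2$ is arbitrarily small. There is no compact phase that ends at a finite value of $Q/\sqrt N$, at any temperature.

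Statement (iii) excludes the usual picture on the other side of $Q_c$ as well. Consider a necklace of a few macroscopic globules with charges of order $\sqrt N$, separated by stretched strings much longer than $N^{1/3}$. The strings put only $O(R)$ monomers in the shell around a globule. For suitable $K$ and $\epsilon$, a finite fraction of the monomers would then satisfy $\mathcal A_j$, contrary to Eq. (4).

Equation (12) also shows that the drop energy (1) undermines its own threshold by a power of $N$. Assume, as its surface term suggests, that $F_N$ and $F^B_N$ are both $fN+O(N^\theta)$ for some $0\le\theta<1$. Take $k=\lfloor R^{1/2}\rfloor$ and $\mu=R^\delta$, with $\delta>0$ small enough. The right side of Eq. (12) is then $O(R^{-\delta/4})$, so we may choose $\epsilon=R^{-\delta/8}$. Under this assumption, which we have not proved, isolated charged globules in the soft chain, and compact hard chains, are already excluded at charges of order $N^{1/2-\delta/24}$.

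## VII. SCOPE OF THE RESULTS

Three limitations should be kept in mind.

First, we have not treated strictly self-avoiding chains with unconstrained ends. Such a chain can bury its ends, leaving no prescribed place at which monomers can be added. Either a finite $v$ or the bridge condition removes this obstacle.

Second, the proof allows exceptional lengths of zero density. It gives no unconditional rate, and does not say how long a chain must be before the instability appears. There is thus no conflict with the crossover seen for $N\le128$ [2,4].

Third, the results concern the span of the chain and the charge of its globules. They do not determine the radius of gyration, and do not decide whether neutral chains collapse. A massive, nearly neutral core with a light charged appendage is consistent with everything proved here. That is the type of structure proposed in Refs. [2,4] for annealed charges.

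## APPENDIX: POTENTIAL OF A LATTICE SHELL

We use Newton's theorem to eliminate all higher multipoles, as in Ref. [17]. Fix a smooth nonzero function $w\ge0$ with compact support in $(0,1)$. On $2\mathbb Z^3$ define the probability distributions

$$P_1(\mathbf y)\propto w(|\mathbf y|/R-4),\qquad P_2(\mathbf y)\propto w(|\mathbf y|/R-7).$$

Let $G$ be smooth and supported in a fixed ball. Its Fourier transform decays at least as the inverse fourth power of the wave vector, so Poisson summation gives

$$\frac8{R^3}\sum_{\mathbf y\in2\mathbb Z^3}G(\mathbf y/R)=\int G+O(R^{-4}).$$

The error constant depends only on the derivatives of $G$ up to fourth order. Applied to the radial profiles, this formula fixes the normalizations and gives $P_\alpha\le C/R^3$.

Apply it next to the profiles multiplied by $1/|\mathbf x-\mathbf z/R|$, where $\mathbf x=\mathbf y/R$. For $|\mathbf z|\le2R$ or $|\mathbf z|\ge9R$, the singularity is at distance at least one from the support, and the derivatives are uniformly bounded. Hence $\Phi_\alpha(\mathbf z)$ equals the potential of a continuous spherical shell of unit charge, up to $O(R^{-5})$.

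By Newton's theorem that potential is $1/|\mathbf z|$ outside the shell and a constant $c_\alpha/R$ inside it. The radii of the shells give $c_1\ge1/5$ and $c_2\le1/7$. This proves Eq. (8), with $\kappa=c_1-c_2\ge2/35$. It also gives the lower bound on the interaction with $P_1$ used in Section VI.

Finally, $V(\mathbf y)\le C/(1+|\mathbf y|)$, and the difference of $V$ between $\mathbf y$ and a neighboring site is at most $C/(1+|\mathbf y|)^2$. Summed over any set of $O(R^3)$ sites, these bounds give $O(R^2)$ and $O(R)$, respectively. Since $P_\alpha\le C/R^3$, we obtain $\Phi_\alpha\le C/R$, and $\Phi_\alpha$ changes by at most $C/R^2$ between neighboring sites. In particular $\|P_1\|^2\le C/R$.

## REFERENCES

[1] A. V. Dobrynin, R. H. Colby and M. Rubinstein, J. Polym. Sci. B **42**, 3513 (2004).

[2] Y. Kantor and M. Kardar, Phys. Rev. E **52**, 835 (1995); cond-mat/9503032.

[3] P. G. Higgs and J.-F. Joanny, J. Chem. Phys. **94**, 1543 (1991).

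[4] Y. Kantor and M. Kardar, Europhys. Lett. **27**, 643 (1994); Phys. Rev. E **51**, 1299 (1995).

[5] A. M. Gutin and E. I. Shakhnovich, Phys. Rev. E **50**, R3322 (1994).

[6] A. V. Dobrynin, M. Rubinstein and S. P. Obukhov, Macromolecules **29**, 2974 (1996).

[7] N. Lee and S. Obukhov, Eur. Phys. J. B **1**, 371 (1998).

[8] V. Yamakov, A. Milchev, H. J. Limbach, B. Dünweg and R. Everaers, Phys. Rev. Lett. **85**, 4305 (2000).

[9] D. Ertaş and Y. Kantor, Phys. Rev. E **53**, 846 (1996); cond-mat/9507005.

[10] S. Wolfling and Y. Kantor, *A model ground state of polyampholytes*, cond-mat/9801002.

[11] Y. Hu, D. Khoshnevisan and M. Wouts, arXiv:1011.1452; F. Caravenna, F. den Hollander, N. Pétrélis and J. Poisat, arXiv:1509.02204; J. Poisat, arXiv:2502.18964.

[12] C. Mueller and S. Li, arXiv:2604.08389.

[13] M. Aizenman, R. Sims and S. L. Starr, Phys. Rev. B **68**, 214403 (2003).

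[14] J. M. Hammersley and D. J. A. Welsh, Quart. J. Math. **13**, 108 (1962).

[15] L. Onsager, J. Phys. Chem. **43**, 189 (1939).

[16] R. B. Griffiths, Phys. Rev. **176**, 655 (1968).

[17] J. L. Lebowitz and E. H. Lieb, Phys. Rev. Lett. **22**, 631 (1969).
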